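\documentclass[aap]{imsart}

\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers,sort&compress]{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\startlocaldefs
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\dist}{\operatorname{dist}}
\endlocaldefs

\begin{document}

\begin{frontmatter}
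\title{Polynomial ergodic theorems near $L^1$ for invariant probabilities and capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Polynomial ergodic theorems near $L^1$}

\begin{abstract}
Bourgain's ergodic theorem along polynomials holds in $L^r$ for $r>1$, and Buczolich and Mauldin showed that along the squares it fails in $L^1$. We prove that along the squares, every other quadratic polynomial and every higher power, it fails in $L(\log\log\log L)^\alpha$ for all $\alpha<1$, even for logarithmic means. In the opposite direction, for every integer polynomial and for functions bounded by $R$, we prove a weak type $(1,1)$ maximal inequality for the averages of length at least $\exp((\log R)^{12})$, with a constant independent of $R$. These theorems lead to:\\
$\bullet$ the critical integrability exponent along every sufficiently sparse sequence of lengths. For instance, the averages over the first $2^{2^{2^k}}$ squares converge almost surely for all functions in $L(\log\log\log\log L)^\alpha$ if and only if $\alpha\ge1$;\\
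$\bullet$ almost sure convergence of the logarithmic means along every integer polynomial in $L\log\log L$;\\
$\bullet$ the corresponding statements for invariant upper probabilities and for a class of non-invariant probabilities.
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}
Let $(\Omega,\cF,P,T)$ be an invertible measure preserving system. By Birkhoff's theorem \cite{Birkhoff}, integrability of an observable is enough for its time averages to converge almost surely. The situation changes when the system is observed only at polynomial times. Given a polynomial $p$ with integer coefficients and degree $d\ge2$, put
\[
A_Nf(\omega)=\frac1N\sum_{n=1}^Nf(T^{p(n)}\omega).
\]
Answering a question of Bellow and Furstenberg, Bourgain \cite{Bourgain88,Bourgain89} proved that $A_Nf$ converges almost surely if $f\in L^r$ for some $r>1$. Buczolich and Mauldin \cite{BM} showed that this is false for $r=1$ and $p(n)=n^2$. LaVictoire \cite{LaV} extended their result to $p(n)=n^d$ and to the primes, and showed that it persists along every subsequence of lengths $N$. We refer to Mirek \cite{Mirek} for a survey.

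The same threshold appears when the probability is uncertain. The ergodic theory of invariant upper probabilities was begun by Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} and by Feng, Wu and Zhao \cite{FWZ}. Feng, Huang, Liu and Zhao \cite{FHLZ} showed that an ergodic upper probability has the same null sets as a single ergodic probability, its invariant skeleton. They deduced the polynomial ergodic theorem in $L^r$, $r>1$, for weakly mixing upper probabilities and for certain non-invariant probabilities, and they pointed out that $r=1$ has to be excluded \cite[Corollary 5.4, Remark 5.5 and Theorem 5.14]{FHLZ}.

In both theories one is left with the question of how much integrability a law of large numbers at polynomial times really needs. Orlicz classes close to $L^1$ have been studied for the primes by Trojan \cite{Trojan}, for squares of primes by Mousavi \cite{Mousavi}, and for sequences built by perturbation by Parrish \cite{Parrish}. For the squares, the theorems of \cite{BM,LaV} are qualitative, and we know of no explicit Orlicz class in which divergence has been established.

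Write $\log^{(1)}t=\log(e+t)$ and let $\log^{(k)}$ be its $k$th iterate. For a nondecreasing function $\psi:[0,\infty)\to[1,\infty)$, let $L\psi(L)$ be the class of measurable $f$ with $\int|f|\psi(|f|)\,dP<\infty$. We call $p$ \emph{pure} if $p(x)=a(x+b)^d+c$ for some rational numbers $a,b,c$. All quadratic polynomials and all powers $x^d$ are pure.

\medskip\noindent
\textbf{The first main result (Theorem \ref{thm:div} and Corollary \ref{cor:div}).}
Let $p$ be pure and let $\psi(t)=o(\log^{(3)}t/\log^{(4)}t)$. In every aperiodic system on a standard space there is a nonnegative $f\in L\psi(L)$ such that
\[
\limsup_{N\to\infty}A_Nf=\limsup_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{f\circ T^{p(n)}}n=\infty,\quad P\text{-a.s.}
\]
In particular, the ergodic theorem along the squares fails in $L(\log\log\log L)^\alpha$ for every $\alpha<1$.

\medskip
The proof is short and does not use the theorem of \cite{BM}, which it contains. Its building block does come from \cite{BM,LaV}: mass placed on a short interval modulo a highly composite number is seen from a thickened set of power residues, and the gaps of this set leave room for a construction at smaller scales. We arrange these blocks on a finite binary tree and analyse the tree by second moments. A gain by a factor $G$ then needs at most $G^{3G}$ scales, and the logarithm of each scale is only slightly larger than that of the preceding one.

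In this example, parts of $f$ with very different sizes cooperate. The next result shows that, for long averages, no single part causes any loss.

\medskip\noindent
\textbf{The second main result (Theorem \ref{thm:weak}).}
For every $p$ there is a constant $C$ such that, for all large $R$ and all measurable $f$ with $0\le f\le R$,
\[
P\Big(\sup_{N\ge\exp((\log R)^{12})}A_Nf>\lambda\Big)\le\frac C\lambda\Big(\int f\,dP+\frac1R\Big)\quad\text{for any }\lambda>0.
\]

\medskip
The proof starts from Bourgain's major arc approximation and lifts it to the profinite integers, in the spirit of Krause, Mirek and Tao \cite{KMT} and Tao \cite{Tao}. The usual tool for controlling many rational frequencies is the multiplier theorem of Ionescu and Wainger \cite{IW}. It concerns $L^r$ with $r>1$, and for the set of all fractions of bounded denominator its constant is in general unbounded \cite{KMSZ,Slomian}. We use a nonlinear substitute (\textbf{see Theorem \ref{thm:sampling}}). A trigonometric polynomial whose frequencies have denominators at most $D$ can have a period exponential in $D$. We show that it nevertheless has nearly the same distribution on all intervals of length $\exp((\log D)^{10})$.

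When the lengths are sparse, the two main results meet.

\medskip\noindent
\textbf{The third main result (Theorem \ref{thm:sparse}).}
Suppose that $\log N_{k+1}\ge(\log N_k)^\beta$ for some $\beta>1$ and all large $k$, and let $\kappa(t)=\#\{k:N_k\le t\}$. Let $p$ be pure and let the system be aperiodic and standard. Then $A_{N_k}f$ converges almost surely for every $f\in L(\log^{(1)}\kappa(L))^\alpha$ if and only if $\alpha\ge1$. The convergence for $\alpha\ge1$ holds for every polynomial and every system.

\medskip
We also obtain the following consequences.
\begin{longlist}
\item For every $p$ and every $f\in L\log\log L$, the logarithmic means above converge almost surely (\textbf{see Theorem \ref{thm:log}}). For pure $p$, the threshold for these means therefore lies between $L(\log\log\log L)^\alpha$, $\alpha<1$, and $L\log\log L$.
\item The convergence and divergence statements carry over to upper probabilities (\textbf{see Theorems \ref{thm:upper} and \ref{thm:wm}}) and to the non-invariant probabilities considered in \cite{FHLZ} (\textbf{see Corollary \ref{cor:non}}).
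\end{longlist}
Two questions are not settled here. We do not determine the optimal class for the full sequence $A_Nf$, and our divergence theorem does not cover polynomials that are not pure, such as $n^3+n$.

\medskip
Section \ref{sec:pre} collects notation and the known results that we need. Section \ref{sec:div} contains the counterexample. The sampling theorem is proved in Section \ref{sec:sampling} and the weak type inequality in Section \ref{sec:weak}. Section \ref{sec:conv} derives the convergence theorems, and Section \ref{sec:app} treats upper probabilities and non-invariant probabilities.

\section{Preliminaries}\label{sec:pre}
Throughout, $p\in\Z[x]$ is fixed and has degree $d\ge2$. Implied constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and the meaning of the word ``large'', depend only on $p$ unless other data have been fixed. Intervals are intervals of integers, $e(x)=e^{2\pi ix}$, and $u_+,u_-\ge0$ are the positive and negative parts of $u$. Transformations are invertible and measurable in both directions.

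\subsection{Invariant probabilities and capacities}
A measure preserving system is aperiodic if its periodic points form a null set. We use Bourgain's theorem only for bounded functions.

\begin{theorem}[Bourgain \cite{Bourgain89}]\label{thm:Bourgain}
Let $(\Omega,\cF,P,T)$ be a measure preserving system and let $f$ be bounded and measurable. Then $A_Nf$ converges $P$-a.s. If $P$ is weakly mixing, the limit is $\int f\,dP$.
\end{theorem}

The operators $A_N$ are contractions of $L^1$. Hence for every $f\in L^1$ the sequence $A_Nf$ has a limit $\bar f$ in $L^1$. The map $f\mapsto\bar f$ is linear and positive, it preserves integrals, and $\bar f=\int f\,dP$ if $P$ is weakly mixing.

An upper probability is a set function $V=\max_{P\in\Lambda}P$, where $\Lambda$ is a set of probabilities that is compact for setwise convergence. Its core is the set $\core(V)$ of probabilities dominated by $V$. The Choquet integral of $f\ge0$ is $\int f\,dV=\int_0^\infty V(f\ge t)\,dt$. A statement holds $V$-a.s. if it holds outside a set $A$ with $V(A)=0$. One calls $V$ invariant if $V\circ T^{-1}=V$. An invariant $V$ is weakly mixing if every measurable $f:\Omega\to\mathbb C$ with $f\circ T=\lambda f$, $V$-a.s., for some $\lambda\in\mathbb C$, is constant $V$-a.s.

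\begin{lemma}[Lemma 2.12, Corollary 3.6 and Lemma 5.3 in \cite{FHLZ}]\label{lem:skeleton}
Let $V$ be an invariant upper probability.
\begin{longlist}
\item If $Q(A)=0$ for every invariant $Q\in\core(V)$, then $V(A)=0$.
\item If $V$ is weakly mixing, then $\core(V)$ contains exactly one invariant probability $Q$, the invariant skeleton. It is weakly mixing and has the same null sets as $V$.
\end{longlist}
\end{lemma}

\subsection{Periodic functions and exponential sums}
Periodic functions on $\Z$ extend continuously to the compact group $\Zh=\prod_{\ell\text{ prime}}\Z_\ell$, whose characters are $x\mapsto e(\theta x)$, $\theta\in\mathbb Q/\Z$. We write $\bP$ for its Haar probability and $\bE$ for the integral. For a periodic function, $\bE$ is the mean over a period. The symbols $\bP_J$ and $\bE_J$ refer to the uniform probability on an interval $J$.

For $h$ of period $q$, define the complete average
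\[
\cA h(x)=\frac1q\sum_{n=1}^qh(x+p(n)).
\]
It does not depend on the choice of the period, and $\bE\cA h=\bE h$. By the Chinese remainder theorem, functions with pairwise coprime periods are independent, and $\cA$ maps their product to the product of their complete averages.

Let $\den\theta$ be the reduced denominator of $\theta\in\mathbb Q/\Z$. With $q=\den\theta$, put $S(\theta)=\frac1q\sum_{n=1}^qe(-\theta p(n))$. Hua's estimate \cite[Theorem 7.1]{Vaughan} gives
\begin{equation}\label{eq:Hua}
|S(\theta)|\lesssim(\den\theta)^{-1/(2d)}.
\end{equation}
Weyl's inequality \cite[Lemma 2.4]{Vaughan} states that if the leading coefficient of a real polynomial $\varphi$ of degree $d$ is within $r^{-2}$ of a reduced fraction with denominator $r$, then for each $\epsilon>0$,
\begin{equation}\label{eq:Weyl}
\Big|\sum_{1\le n\le Y}e(\varphi(n))\Big|\le C_{d,\epsilon}Y^{1+\epsilon}\big(r^{-1}+Y^{-1}+rY^{-d}\big)^{2^{1-d}}.
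\end{equation}

Let $\cP_D$ be the space of real-valued linear combinations of the characters with $\den\theta\le D$, and let $\Pi_D$ be the orthogonal projection of the real space $L^2(\Zh)$ onto $\cP_D$. There are at most $D^2$ such characters, and $\cP_D\cP_{D'}\subset\cP_{DD'}$. Summing geometric series gives
\begin{equation}\label{eq:mean}
|\bE_JF-\bE F|\le\frac{D^3}{|J|}\bE|F|\quad\text{for any }F\in\cP_D.
\end{equation}
For a finitely supported $g$ on $\Z$, let $\hat g(\xi)=\sum_xg(x)e(-x\xi)$. If $|J|\ge D^2$, the large sieve inequality and its dual \cite{Montgomery} give
\begin{equation}\label{eq:sieve}
\bE_JF^2\le2\,\bE F^2\quad\text{and}\quad\sum_{\den\theta\le D}|\hat g(\theta)|^2\le2|J|\sum_x|g(x)|^2
\end{equation}
for any $F\in\cP_D$ and any $g$ supported in $J$.

\subsection{Sums of functions in weak $L^1$}
On a measure space with measure $\mu$, let $\|g\|_{1,\infty}=\sup_{\lambda>0}\lambda\mu(|g|>\lambda)$. The second part of the following lemma is a form of a lemma of Stein and Weiss \cite{SW}.

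\begin{lemma}\label{lem:add}
Let $\{g_k\}_{k\ge1}$ be measurable functions.
\begin{longlist}
\item $\|\sum_k|g_k|\|_{1,\infty}^{1/2}\le\sum_k\|g_k\|_{1,\infty}^{1/2}$.
\item If $\mu$ is a probability and $\sum_k\|g_k\|_{1,\infty}\log(k+1)<\infty$, then $\sum_k|g_k|<\infty$, $\mu$-a.s.
\end{longlist}
\end{lemma}
\begin{proof}
For (i), split the level $\lambda$ into parts proportional to $\|g_k\|_{1,\infty}^{1/2}$ and use the union bound. For (ii), integration of the distribution function gives $\int\min(|g_k|,1)\,d\mu\le k^{-2}+2\|g_k\|_{1,\infty}\log k$, which is summable.
\end{proof}

\section{Divergence along pure polynomials}\label{sec:div}
In this section $p$ is pure. For a function $h$ on $\Z$ we write $A_Nh(x)=\frac1N\sum_{n=1}^Nh(x+p(n))$.

\subsection{Thickened power residues}
Let $\ell\equiv1\pmod d$ be a large prime. Modulo $\ell$, the polynomial $p$ is obtained from $x^d$ by affine changes of the variable and of the value. It therefore takes each value at most $d$ times, and it takes $(\ell-1)/d$ values exactly $d$ times. The classical estimates for Gauss and Jacobi sums \cite[Chapter 8]{IR} give
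\begin{equation}\label{eq:Gauss}
|S(\theta)|\le d\ell^{-1/2}\quad\text{if }\den\theta=\ell,
\end{equation}
and, for every integer $j$,
\begin{equation}\label{eq:Jacobi}
\frac1\ell\#\{(n,n')\bmod\ell:p(n)-p(n')\equiv j\}\le1+d^2\ell^{-1/2}+d\,1_{\ell\mid j}.
\end{equation}

\begin{lemma}\label{lem:block}
Let $0<\gamma\le1/100$ and let $k\ge d/\gamma$ be a large integer. There are a product $q$ of $k$ distinct primes from $(k^3,2k^3]$, a $q$-periodic set $\Phi\subset\Z$ and a $q$-periodic function $W:\Z\to[0,q/2]$ such that
\begin{longlist}
\item $\gamma-3\gamma^2\le\bP(\Phi)\le\bE W\le\gamma$;
\item $\cA W\ge1$ on $\Phi$, and $\bE(\cA W)^2\le\gamma+4\gamma^2$;
\item the variance of $\cA1_\Phi$ is at most $\gamma^3$;
\item $\bP(0<\dist(x,\Phi)\le H)\le2Hd^{-k}$ for any $H\ge1$.
\end{longlist}
\end{lemma}
\begin{proof}
By the prime number theorem in progressions, we can choose $k$ primes $\ell\equiv1\pmod d$ in $(k^3,2k^3]$. Let $q$ be their product and put
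\[
\rho(y)=d^{-k}\#\{n\bmod q:p(n)\equiv y\}\in[0,1],\qquad\Lambda=\{y:\rho(y)=1\}.
\]
Then $\bP(\Lambda)=d^{-k}\prod_{\ell\mid q}(1-1/\ell)$ lies between $d^{-k}(1-k^{-2})$ and $d^{-k}$. Let $s=\lfloor\gamma d^k\rfloor<q$ and define
\[
W=qd^{-k}1_{[0,s)+q\Z},\qquad\Phi=[0,s)-\Lambda.
\]
We have $\bE W=sd^{-k}\le\gamma$ and $\cA W(x)=\sum_{0\le y<s}\rho(y-x)$. In particular $\cA W\ge1_\Phi$, and so $\bP(\Phi)\le\bE W$.

Next we estimate the overlaps. We apply \eqref{eq:Jacobi}, expand the product, and use that $[1,s)$ contains at most $s/r$ multiples of any $r$. This gives
\begin{align*}
\bE\sum_{0\le y<y'<s}\rho(y-x)\rho(y'-x)
&\le sd^{-2k}\sum_{1\le j<s}\prod_{\ell\mid q}\big(1+d^2\ell^{-1/2}+d\,1_{\ell\mid j}\big)\\
&\le\gamma^2\prod_{\ell\mid q}\big(1+d^2\ell^{-1/2}+d/\ell\big)\le2\gamma^2,
\end{align*}
because the last product is $1+O(k^{-1/2})$. Since $\rho^2\le\rho$, statement (ii) follows. Since $1_\Lambda\le\rho$, Bonferroni's inequality gives
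\[
\bP(\Phi)\ge s\bP(\Lambda)-2\gamma^2\ge(\gamma-d^{-k})(1-k^{-2})-2\gamma^2\ge\gamma-3\gamma^2,
\]
which completes (i).

The operator $\cA$ multiplies $e(\theta x)$ by $\overline{S(\theta)}$. If $\theta\ne0$ and $\den\theta$ divides $q$, then $|S(\theta)|\le dk^{-3/2}$ by \eqref{eq:Gauss} and the Chinese remainder theorem. By Parseval's identity, the variance in (iii) is at most $d^2k^{-3}\le\gamma^3$. Finally, the set in (iv) is covered by $2\lfloor H\rfloor$ translates of $-\Lambda$.
\end{proof}

\subsection{A tree of moduli}
Suppose that $h_0$ is built at scales much smaller than the gaps of $\Phi$, and that $h_1$ is built at scales larger than $q$. Consider $1_{\Phi^c}h_0+Wh_1$. Its mean is almost a convex combination of the means of $h_0$ and $h_1$. A typical point outside $\Phi$ sees $h_0$ through short averages. A typical point of $\Phi$ sees $h_1$ through long averages, and it receives most of the complete average of $h_0$ in addition. The next proposition accumulates this extra term $G$ times. The scales will satisfy
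\begin{equation}\label{eq:growth}
\log N_{i+1}\ge\log N_i\,(\log\log N_i)^2.
\end{equation}

\begin{prop}\label{prop:tree}
Let $G$ be a large integer and $K=G^{3G}$. Let $N_0<\dots<N_K$ be integers satisfying \eqref{eq:growth} and $N_0\ge e^G$. Then there is a periodic function $h:\Z\to[0,N_K]$ with $\bE h\le e^6$ such that
\[
\bP\Big(\max_{1\le i\le K}\ \min_{N_i\le N\le N_i^2}A_Nh\ge G/8\Big)\ge1-O(1/G).
\]
\end{prop}
\begin{proof}
Put $\gamma=1/G$.

\textbf{Step 1.} Construction of $h$.

Call a finite word in the letters $0,1$ a \emph{node} if it has length less than $2G^2$ and contains fewer than $G$ ones. There are at most $(2G^2)^G\le K$ nodes. Number them $i(v)=1,2,\dots$ in such a way that each node $v$ comes after all nodes beginning with $v0$ and before all nodes beginning with $v1$. This is the left-to-right order of a binary tree.

For the node $v$ with number $i$, apply Lemma \ref{lem:block} with $k=k_i=\lceil(4d+4)\log N_{i-1}\rceil\ge d/\gamma$. We obtain $q_v$, $\Phi_v$ and $W_v$. By \eqref{eq:growth} we have $k_{i+1}\ge2k_i$, so the $q_v$ are pairwise coprime. Moreover $\log q_v\le k_i\log(2k_i^3)\le\frac12\log N_i$, and induction gives
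\begin{equation}\label{eq:period}
\prod_{i(v)\le i}q_v\le N_i.
\end{equation}
Put $h_v=1$ if the word $v$ is not a node, and define recursively
\begin{equation}\label{eq:rec}
h_v=1_{\Phi_v^c}\,h_{v0}+W_v\,h_{v1}\quad\text{for any node }v.
\end{equation}
Let $h$ be the function attached to the empty word. The product of the $q_u$ over all nodes $u$ beginning with $v$ is both a period of $h_v$ and an upper bound for it. In particular $h\le N_K$.

\textbf{Step 2.} Moments.

By independence, $\bE h_v=(1-\bP(\Phi_v))\bE h_{v0}+\bE W_v\,\bE h_{v1}$. The sum of the two coefficients lies in $[1,1+3\gamma^2]$. Hence
\begin{equation}\label{eq:first}
1\le\bE h_v\le(1+3\gamma^2)^{2G^2}\le e^6.
\end{equation}
Let $Y_v=\cA h_v$, $b_v=\cA1_{\Phi_v^c}$ and $w_v=\cA W_v$. Then $Y_v=b_vY_{v0}+w_vY_{v1}$, where $(b_v,w_v)$, $Y_{v0}$ and $Y_{v1}$ are independent. Lemma \ref{lem:block} gives $\bE b_vw_v\le\gamma$ and
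\[
\bE b_v^2+\bE w_v^2\le(1-\gamma+3\gamma^2)^2+\gamma^3+\gamma+4\gamma^2\le1-\gamma/2.
\]
Thus $\bE Y_v^2\le(1-\gamma/2)\max(\bE Y_{v0}^2,\bE Y_{v1}^2)+2\gamma e^{12}$, and by induction
\begin{equation}\label{eq:second}
\bE Y_v^2\le4e^{12}\quad\text{for any }v.
\end{equation}

\textbf{Step 3.} The path of a point.

Each $x$ determines a path that starts at the empty word. At a node $v$ it turns right, to $v1$, if $x\in\Phi_v$, and it turns left, to $v0$, otherwise. It stops at the first word that is not a node. The event that the path reaches $v$ is independent of $x\bmod q_v$.

Given the past of the path, each turn is a right turn with probability at least $0.9\gamma$. Comparison with a binomial variable with parameters $2G^2$ and $0.9\gamma$ shows that the path ends with its $G$th right turn with probability $1-O(1/G)$. In that case let $u_1,\dots,u_G$ be the nodes at which it turns right, in order.

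Call a node $v$ bad for $x$ if
\[
0<\dist(x,\Phi_v)\le N_{i(v)-1}^{2d+1}\quad\text{or}\quad b_v(x)<1/2.
\]
Since $d^{k_i}\ge N_{i-1}^{2d+2}$, this has probability $O(\gamma^3)$ by (iii) and (iv) of Lemma \ref{lem:block}. Badness depends only on $x\bmod q_v$, and the path visits at most $2G^2$ nodes. So it meets a bad node with probability $O(1/G)$.

Given a path with $G$ right turns, the variables $Y_{u_10},\dots,Y_{u_G0}$ depend on disjoint sets of nodes off the path. They are therefore independent and keep their unconditional laws. By \eqref{eq:first}, \eqref{eq:second} and Chebyshev's inequality,
\begin{equation}\label{eq:gain}
\sum_{r=1}^GY_{u_r0}(x)\ge G/2
\end{equation}
with conditional probability $1-O(1/G)$.

\textbf{Step 4.} The averages.

Fix $x$ whose path has $G$ right turns, meets no bad node and satisfies \eqref{eq:gain}. Let $i=i(u_G)$ and $N_i\le N\le N_i^2$. If the path turns left at $v$, then $u_G$ begins with $v0$, so $i(v)>i$. As $v$ is not bad and $|p(n)|\le N_i^{2d+1}$ for $1\le n\le N$, none of the points $x+p(n)$, $1\le n\le N$, lies in $\Phi_v$. Unfolding \eqref{eq:rec} along the path, we find that at all these points
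\[
h\ge\tilde h:=\sum_{r=1}^GW_{u_1}\cdots W_{u_{r-1}}\,1_{\Phi_{u_r}^c}\,h_{u_r0}.
\]
The nodes $u_r$, and the nodes beginning with $u_r0$, have numbers at most $i$. By \eqref{eq:period}, the nonnegative function $\tilde h$ has a period not exceeding $N$. Complete periods cover at least half of $[1,N]$, so
\[
A_Nh(x)\ge\frac12\cA\tilde h(x)=\frac12\sum_{r=1}^Gw_{u_1}(x)\cdots w_{u_{r-1}}(x)\,b_{u_r}(x)\,Y_{u_r0}(x).
\]
Here $w_{u_r}(x)\ge1$ because $x\in\Phi_{u_r}$, and $b_{u_r}(x)\ge1/2$. By \eqref{eq:gain}, $A_Nh(x)\ge G/8$.
\end{proof}

\subsection{Divergence in Orlicz classes}
We now copy the periodic example into an arbitrary aperiodic system.

\begin{theorem}\label{thm:div}
Let $p$ be pure and let $(\Omega,\cF,P,T)$ be an aperiodic measure preserving system on a standard space. Let $\{N_k\}$ be an increasing sequence of positive integers that satisfies \eqref{eq:growth} for all large indices, and let $\kappa(t)=\#\{k:N_k\le t\}$. If
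\[
\psi(t)=o\Big(\frac{\log\kappa(t)}{\log\log\kappa(t)}\Big)\quad\text{as }t\to\infty,
\]
then there is a nonnegative $f\in L\psi(L)$ such that
\[
\limsup_{k\to\infty}\ \min_{N_k\le N\le N_k^2}A_Nf=\infty,\quad P\text{-a.s.}
\]
\end{theorem}
\begin{proof}
For large $G$ and $K=G^{3G}$, apply Proposition \ref{prop:tree} to $N_K,\dots,N_{2K}$ and let $h$ be the resulting function. Since $\kappa(N_{2K})=2K$ and $\log K/\log\log K\sim3G$, we have $\eta_G:=\psi(N_{2K})/G\to0$.

By Rokhlin's lemma there is a tower $\{T^yB:0\le y<Z\}$ of probability at least $1-1/G$, where $Z$ is an arbitrarily large multiple of the period of $h$. Let $f_G$ be equal to $h(y)/(G\sqrt{\eta_G})$ on $T^yB$, and to $0$ outside the tower. As $G\sqrt{\eta_G}\ge1$, we have $f_G\le N_{2K}$. Hence
\[
\int f_G\,\psi(f_G)\,dP\le e^6\sqrt{\eta_G}.
\]
Away from the ends of the tower, the averages of $f_G$ of length at most $N_{2K}^2$ are those of $h/(G\sqrt{\eta_G})$. So for $Z$ large enough,
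\[
P\Big(\max_{K<k\le2K}\ \min_{N_k\le N\le N_k^2}A_Nf_G\ge\frac1{8\sqrt{\eta_G}}\Big)\ge1-O(1/G).
\]
Let $G$ run through a sequence along which $\sum(\sqrt{\eta_G}+1/G)<\infty$, and put $f=\sup_Gf_G$. Almost surely $f_G\to0$, so the supremum is attained and $f\psi(f)\le\sum_Gf_G\psi(f_G)$. Thus $f\in L\psi(L)$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

Partial summation gives the identity
\begin{equation}\label{eq:Abel}
\sum_{n=1}^M\frac{f\circ T^{p(n)}}n=A_Mf+\sum_{N=1}^{M-1}\frac{A_Nf}{N+1}.
\end{equation}

\begin{cor}\label{cor:div}
Let $p$ and the system be as in Theorem \ref{thm:div}, and let $\psi(t)=o(\log^{(3)}t/\log^{(4)}t)$. Then there is a nonnegative $f\in L\psi(L)$ such that
\[
\limsup_{N\to\infty}A_Nf=\limsup_{M\to\infty}\frac1{\log M}\sum_{n=1}^M\frac{f\circ T^{p(n)}}n=\infty,\quad P\text{-a.s.}
\]
\end{cor}
\begin{proof}
The sequence $N_k=\lceil\exp(\exp(k^2))\rceil$ satisfies \eqref{eq:growth} for large $k$, and $\log\kappa(t)\sim\frac12\log^{(3)}t$. Apply Theorem \ref{thm:div}, and use \eqref{eq:Abel} with $M=N_k^2$.
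\end{proof}

\begin{rem}
Purity enters through the fact that almost all values of $p$ modulo $\ell$ are taken equally often. This makes $\cA W$ close to an indicator function, so that very little mass is wasted in \eqref{eq:rec}. For $n^3+n$ the multiplicities $1$ and $3$ both occur with positive frequency, and the proof of Lemma \ref{lem:block} breaks down.
\end{rem}

\section{Sampling of trigonometric polynomials with rational frequencies}\label{sec:sampling}
In this section we compare the distribution of elements of $\cP_D$ on an interval with their distribution on $\Zh$. The polynomial $p$ plays no role. Let $D$ be a large integer and put
\begin{equation}\label{eq:par}
n=\lceil10\log D\rceil,\qquad t=n^{-3},\qquad L=e^{3n^9}.
\end{equation}
We fix an interval $J$ with $|J|\ge\exp((\log D)^{10})$. Then $|J|\ge L^4$.

\subsection{A noise operator and approximate positivity}
For $s>0$, let $\pi_s$ be the law of the random point $(\ell^{v_\ell}y_\ell)_\ell$ of $\Zh$. Here all variables are independent, $y_\ell$ is uniform in $\Z_\ell$, and $v_\ell$ is a nonnegative integer which is at least $v$ with probability $\ell^{-vs}$. A character of $\Z_\ell$ of order $\ell^v$ has expectation $\ell^{-vs}$. Hence the averaging operator
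\[
U_su(x)=\int u(x+y)\,d\pi_s(y)
\]
multiplies $e(\theta x)$ by $(\den\theta)^{-s}$. We let $U_0$ be the identity. On $\cP_D$ the same multiplier defines $U_s$ for every real $s$.

First we show that a small amount of noise can be undone. The use of extremal properties of polynomials for this purpose is familiar on the discrete cube (see, for example, Ba\v ckurs and Bavarian \cite{BB}).

\begin{lemma}\label{lem:undo}
For $F=(F_1,\dots,F_m)\in\cP_D^m$, let $\|F\|$ be either $\bE\max_i|F_i|$ or $\sup\max_i|F_i|$. Then $\|U_{\pm t}F-F\|\le\|F\|/\log D$.
\end{lemma}
\begin{proof}
Assume $\|F\|=1$, so that each Fourier component of $F$ has norm at most $1$. Let $\Theta(s)$ be the Taylor polynomial of degree $n$ of $s\mapsto U_sF$ at $0$. For $|s|\le1$,
\[
\|U_sF-\Theta(s)\|\le D^2\sum_{j>n}\frac{(\log D)^j}{j!}\le D^2e^{-n}D^{e}\le D^{-5}.
\]
Since $U_s$ is a contraction for $s\ge0$, we have $\|\Theta\|\le2$ on $[0,1]$. Markov's inequality for derivatives of polynomials, applied after composing with linear functionals, gives $\|\Theta^{(j)}(0)\|\le2(2n^2)^j$. Therefore
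\[
\|U_{\pm t}F-F\|\le2(e^{2n^2t}-1)+D^{-5}\le6/n.\qedhere
\]
\end{proof}

Let $\cR=\Pi_LU_t$. The values of $\cR$ lie in $\cP_L$, so their means over $J$ are controlled by \eqref{eq:mean}. The price is that $\cR$ need not be positive. The next lemma shows that it is almost positive on $J$, although $J$ is much shorter than a period.

\begin{lemma}\label{lem:positive}
For any continuous $u:\Zh\to[0,1]$, we have $\bE_J(\cR u)_-\le9D^{-10}$.
\end{lemma}
\begin{proof}
Let $s=t/n=n^{-4}$. Starting from $u_0=u$, define
\[
a_i=U_s\sqrt{u_i},\qquad u_{i+1}=U_su_i-a_i^2.
\]
The number $u_{i+1}(x)$ is the variance of $\sqrt{u_i(x+\cdot)}$ under $\pi_s$. A random variable with values in $[0,c]$ has variance at most $c^2/4$. By induction, $0\le u_i\le4^{-i}$ and $0\le a_i\le2^{-i}$, and
\begin{equation}\label{eq:sos}
U_tu=\sum_{i=0}^{n-1}U_{(n-1-i)s}(a_i^2)+u_n.
\end{equation}

Fix $i$, and let $a$ be any translate of $2^ia_i$ by an element of $\Zh$. Then $|a|\le1$, and $\|a-\Pi_Ma\|_2\le M^{-s}$ for all $M\ge1$, where the norms are taken on $\Zh$. Put $L_1=e^{n^5}$, $L_2=e^{2n^9}$, $b=\Pi_{L_1}a$ and $b'=\Pi_{L_2}a$. The Cauchy--Schwarz inequality gives $|b|\le L_1$. Hence the function
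\[
r:=a^2-bb'=a(a-b)+b(a-b')
\]
satisfies $\|r\|_2\le L_1^{-s}+L_1L_2^{-s}\le2e^{-n}$. Since $bb'\in\cP_L$,
\[
\Pi_L(a^2)=b^2+b(b'-b)+\Pi_Lr.
\]
The first term is nonnegative. By the Cauchy--Schwarz inequality and \eqref{eq:sieve},
\[
\bE_J\big(\Pi_L(a^2)\big)_-\le2\|b\|_2\|b'-b\|_2+\sqrt2\|r\|_2\le5e^{-n}.
\]
The $i$th term of the sum in \eqref{eq:sos} is an average of translates of $a_i^2$. By convexity, and by \eqref{eq:sieve} for $\Pi_Lu_n$, we obtain
\[
\bE_J(\cR u)_-\le5e^{-n}\sum_{i\ge0}4^{-i}+\sqrt2\cdot4^{-n}\le9e^{-n}.\qedhere
\]
\end{proof}

\subsection{The sampling theorem}
\begin{theorem}\label{thm:sampling}
Let $D$ be a large integer and let $J$ be an interval with $|J|\ge\exp((\log D)^{10})$. Let $F_1,\dots,F_m\in\cP_D$, where $m\le D^2$, and suppose that $F^*=\max_i|F_i|\le D^3$. Then for any $\lambda\ge0$,
\[
\big|\bE_J(F^*-\lambda)_+-\bE(F^*-\lambda)_+\big|\le\frac{\bE F^*}{\log D}+\frac1D.
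\]
\end{theorem}
\begin{proof}
We may assume $\lambda\le D^3$. After adding the functions $-F_i$ to the list, we have $F^*=\max_iF_i$ and $m\le2D^2$. Note that $\cR1=1$.

For the upper bound, let $F_i'=U_{-t}F_i$ and $u=(\max_iF_i'-\lambda)_+$. Then $\cR F_i'=F_i$. Lemma \ref{lem:undo} gives $|F_i'|\le2D^3$ and
\[
\bE u\le\bE(F^*-\lambda)_++\bE F^*/\log D.
\]
The functions $u$ and $v_i=u-F_i'+\lambda$ take values in $[0,5D^3]$, and $F_i-\lambda=\cR u-\cR v_i$. Therefore
\[
(F^*-\lambda)_+\le\cR u+(\cR u)_-+\sum_i(\cR v_i)_-.
\]
By \eqref{eq:mean} and Lemma \ref{lem:positive}, the mean of the right-hand side over $J$ is $\bE u+O(D^{-5})$.

For the lower bound, put $F_0=\lambda$. Choose indicator functions $\chi_0,\dots,\chi_m$ of periodic sets such that $\sum_i\chi_i=1$ and $\sum_i(F_i-\lambda)\chi_i=(F^*-\lambda)_+$. Since $\sum_i\cR\chi_i=1$,
\begin{align*}
(F^*-\lambda)_+-\sum_i(F_i-\lambda)\cR\chi_i&=\sum_i\big[(F^*-\lambda)_+-(F_i-\lambda)\big]\cR\chi_i\\
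&\ge-2D^3\sum_i(\cR\chi_i)_-.
\end{align*}
By Lemma \ref{lem:positive}, the last expression has mean $O(D^{-5})$ over $J$. Now apply \eqref{eq:mean} in $\cP_{DL}$, the self-adjointness of $\cR$, and Lemma \ref{lem:undo}. We get
\begin{align*}
\bE_J\sum_i(F_i-\lambda)\cR\chi_i&=\bE\sum_i(U_tF_i-\lambda)\chi_i+O(D^{-5})\\
&\ge\bE(F^*-\lambda)_+-\bE F^*/\log D-O(D^{-5}).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:sampling}
Under the assumptions of Theorem \ref{thm:sampling},
\begin{equation}\label{eq:L1}
\bE F^*\le2\,\bE_JF^*+2/D,
\end{equation}
and for any $\lambda>0$,
\begin{equation}\label{eq:tail}
\lambda\,\bP_J(F^*>2\lambda)\le\lambda\,\bP(F^*>\lambda)+\frac{2\,\bE F^*}{\log D}+\frac2D.
\end{equation}
\end{cor}
\begin{proof}
Take $\lambda=0$ for \eqref{eq:L1}. For \eqref{eq:tail}, observe that $(F^*-\lambda)_+-(F^*-2\lambda)_+$ lies between $\lambda1_{\{F^*>2\lambda\}}$ and $\lambda1_{\{F^*>\lambda\}}$.
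\end{proof}

\section{A weak type inequality for long averages}\label{sec:weak}
In this section $p$ need not be pure. Replacing $(p,T)$ by $(-p,T^{-1})$ if necessary, we assume that its leading coefficient $a_d$ is positive. Norms of functions on $\Z$ refer to counting measure.

\subsection{The major arc approximation}
Fix a smooth function $\phi:\mathbb R\to[0,1]$ that is supported in $[1/2,4]$ and equals $1$ on $[1,3]$. For large $X$, define on $\Z$
\[
\phi_X(x)=\frac1X\phi\Big(\frac xX\Big),\qquad K_X=\sum_{n\ge1}p'(n)\phi_X(p(n))\,1_{\{p(n)\}}.
\]
The kernel $K_X$ is nonnegative and supported in $[X/2,4X]$, and $\|K_X\|_1\lesssim1$. Let
\[
\fS_D(x)=\sum_{\den\theta\le D}S(\theta)e(\theta x)\in\cP_D.
\]
The following lemma is a version of Bourgain's approximation \cite{Bourgain89}. We include the proof for our kernels.

\begin{lemma}\label{lem:arcs}
There is $\delta\in(0,1/(2d)]$ such that, for large $X$ and $1\le D\le X^\delta$,
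\[
\|K_X*g-(\phi_X\fS_D)*g\|_2\lesssim D^{-\delta}\|g\|_2\quad\text{for any }g\in\ell^2(\Z).
\]
\end{lemma}
\begin{proof}
By Plancherel's theorem, it suffices to show that, uniformly in $\xi\in\mathbb R/\Z$,
\begin{equation}\label{eq:mult}
\widehat{K_X}(\xi)=\sum_{\den\theta\le D}S(\theta)\widehat{\phi_X}(\xi-\theta)+O(D^{-\delta}).
\end{equation}
Let $Y=X^{1/d}$ and $B=Y^{1/10}$, and take $\delta$ so small that $D^3\le B$. On $[1,\infty)$, the weight $v(y)=p'(y)\phi_X(p(y))$ is supported where $y\asymp Y$, and it satisfies $|v|\lesssim Y^{-1}$ and $|v'|\lesssim Y^{-2}$.

Say that $\theta$ is close to $\xi$ if $\den\theta\le B$ and $\|\xi-\theta\|\le B/X$, where $\|\cdot\|$ is the distance to $\Z$. At most one $\theta$ is close to $\xi$. Summation by parts gives $|\widehat{\phi_X}(\eta)|\lesssim(X\|\eta\|)^{-1}$. So the fractions that are not close contribute $O(D^2/B)=O(1/D)$ to the sum in \eqref{eq:mult}.

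Suppose that no fraction is close to $\xi$. By Dirichlet's theorem there is a reduced fraction $a/r$ with $r\le X/\sqrt B$ and $|a_d\xi-a/r|\le\sqrt B/(rX)$. We have $r>\sqrt B$, since otherwise $a/(ra_d)$ would be close to $\xi$. By \eqref{eq:Weyl} and partial summation, $|\widehat{K_X}(\xi)|\lesssim X^{-c}$ for some $c=c(d)>0$. This proves \eqref{eq:mult} if $\delta$ is small.

Suppose now that $\xi=\theta+\eta$, where $\den\theta\le B$ and $|\eta|\le B/X$. The function $v(y)e(-\eta p(y))$ has total variation $O(B/Y)$. Split $n$ into residue classes modulo $\den\theta$ and compare each sum with an integral. After the substitution $z=p(y)$, we obtain
\[
\widehat{K_X}(\xi)=S(\theta)\int\phi_X(z)e(-\eta z)\,dz+O(B^2/Y)=S(\theta)\widehat{\phi_X}(\eta)+O(B^2/Y).
\]
If $\den\theta\le D$, this is the remaining term of the sum in \eqref{eq:mult}. Otherwise it is $O(D^{-\delta})$ by \eqref{eq:Hua}.
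\end{proof}

\subsection{Separating position and residues}
In the convolution with $\phi_X\fS_D$, a point $x$ enters both through its position and through its residues. The sampling theorem allows us to treat these as independent variables.

\begin{prop}\label{prop:separate}
Let $D$ be a large integer, $H=\lceil\exp((\log D)^{10})\rceil$ and $Z\in\mathbb N$. For $c\in\Z$ let $F_c\in\cP_D$ satisfy $|F_c|\le D^2$, and suppose that $F_c=0$ unless $1\le c\le2Z$. Put
\[
\Psi_X(x,y)=\sum_c\phi_X(x-c)F_c(y),\qquad x\in\Z,\ y\in\Zh.
\]
Let $X$ range over the powers of $2$ in $[D^4H,Z]$. Then the function $x\mapsto\max_X|\Psi_X(x,x)|$ satisfies
\[
\big\|\max_X|\Psi_X(x,x)|\big\|_{1,\infty}\lesssim\sum_c\bE|F_c|+Z/D.
\]
\end{prop}
\begin{proof}
We have $|\Psi_X|\le D^3$, and $\Psi_X(x,\cdot)=0$ unless $1\le x\le6Z$. So it suffices to consider levels $3\lambda$ with $\lambda\ge1/D$.

We treat two families of scales separately. The first consists of the scales $X<D^4D!$. It has at most $D^2$ members, and for it we set $H'=H$. The second consists of the remaining scales, and for it we set $H'=D!$. Fix a nonempty family, so that $H'\le Z$, and let $\Psi^*(x,y)$ be the maximum of $|\Psi_X(x,y)|$ over it. For every $x'\in\Z$, inequality \eqref{eq:tail} holds for $F^*=\Psi^*(x',\cdot)$ on every interval $J$ of length $H'$. For the first family this is Corollary \ref{cor:sampling}. For the second it is trivial, because $D!$ is a period of every element of $\cP_D$.

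If $x,x'\in J$, then $|\Psi_X(x,y)-\Psi_X(x',y)|\lesssim D^2H'/X\le D^{-2}$. Hence $\Psi^*(x,x)\le\Psi^*(x',x)+\lambda$. We apply \eqref{eq:tail} and average over $x'\in J$. Then we sum over consecutive intervals $J$ covering $[1,6Z]$. This gives
\begin{equation}\label{eq:sep}
\begin{split}
\lambda\,\#\{x:\Psi^*(x,x)>3\lambda\}\lesssim{}&\bE_y\,\lambda\,\#\{x':\Psi^*(x',y)>\lambda\}\\
&+\frac1{\log D}\,\bE_y\sum_{x'}\Psi^*(x',y)+\frac ZD.
\end{split}
\end{equation}
For fixed $y$, the function $\Psi^*(\cdot,y)$ is at most a constant times the Hardy--Littlewood maximal function of $c\mapsto F_c(y)$. Therefore $\|\Psi^*(\cdot,y)\|_{1,\infty}\lesssim\sum_c|F_c(y)|$. Integrating the distribution function over the levels between $1/D$ and $D^3$, we also get
\[
\sum_{x'}\Psi^*(x',y)\lesssim Z/D+\log D\sum_c|F_c(y)|.
\]
Inserting these two bounds in \eqref{eq:sep} proves the proposition.
\end{proof}

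\subsection{The maximal inequality}
\begin{prop}\label{prop:integers}
Let $k_0$ be a large integer, and let $g:\Z\to[0,1]$ be supported in $[1,Z]$. Then
\[
\Big\|\max_{k_0^{11}\le j\le\log_2Z}K_{2^j}*g\Big\|_{1,\infty}\lesssim\|g\|_1+2^{-\delta k_0/2}Z.
\]
\end{prop}
\begin{proof}
Put $\sigma_{k_0}=\fS_{2^{k_0}}$, and $\sigma_k=\fS_{2^k}-\fS_{2^{k-1}}$ for $k>k_0$. Write
\[
K_{2^j}*g=\sum_{k_0\le k\le j^{1/11}}(\phi_{2^j}\sigma_k)*g+E_j.
\]
The error $E_j$ is supported in $[1,5Z]$. By Lemma \ref{lem:arcs} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:errors}
\sum_j\|E_j\|_1\lesssim Z\sum_{k\ge k_0}k^{10}2^{-\delta k}\lesssim2^{-\delta k_0/2}Z.
\end{equation}

Fix $k\ge k_0$ with $k^{11}\le\log_2Z$, and let $M_k=\max_{k^{11}\le j\le\log_2Z}|(\phi_{2^j}\sigma_k)*g|$. Let $D=2^k$ and let $H$ be as in Proposition \ref{prop:separate}. All scales $X=2^j$ occurring in $M_k$ satisfy $X\ge D^4H$. Partition $\Z$ into intervals of length $H$, one of which is $[1,H]$. Let $I(c)$ be the interval containing $c$, and define
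\[
F_c(y)=\frac1H\sum_{u\in I(c)}g(u)\sigma_k(y-u).
\]
These functions satisfy the assumptions of Proposition \ref{prop:separate}. The sum $\Psi_X(x,x)$ is obtained from
\[
(\phi_X\sigma_k)*g(x)=\sum_u\phi_X(x-u)g(u)\sigma_k(x-u)
\]
by replacing $\phi_X(x-u)$ with the mean of $\phi_X(x-c)$ over $c\in I(u)$. The two sums therefore differ by $O(D^2H/X)=O(D^{-2})$, and both vanish outside $[1,6Z]$. It follows that
\begin{equation}\label{eq:Mk}
\|M_k\|_{1,\infty}\lesssim\sum_{1\le c\le2Z}\bE|F_c|+Z/D.
\end{equation}

Let $I=I(c)$. If $k>k_0$, then Parseval's identity, \eqref{eq:Hua} and \eqref{eq:sieve} give
\[
\bE F_c^2=H^{-2}\sum_{D/2<\den\theta\le D}|S(\theta)|^2\,|\widehat{g1_I}(\theta)|^2\lesssim D^{-2\delta}.
\]
Hence $\|M_k\|_{1,\infty}\lesssim2^{-\delta k}Z$.

For $k=k_0$ we use the interval $J=I+2H$. If $x\in J$ and $u\in I$, then $\phi_H(x-u)=1/H$. Thus $F_c=(\phi_H\fS_D)*(g1_I)$ on $J$, and Lemma \ref{lem:arcs} gives
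\[
\sum_{x\in J}|F_c(x)|\lesssim\|K_H*(g1_I)\|_1+H^{1/2}D^{-\delta}\|g1_I\|_2\lesssim\|g1_I\|_1+HD^{-\delta}.
\]
By \eqref{eq:L1}, $\bE|F_c|\lesssim\bE_Ig+D^{-\delta}$. So \eqref{eq:Mk} yields $\|M_{k_0}\|_{1,\infty}\lesssim\|g\|_1+2^{-\delta k_0}Z$. We add these bounds and \eqref{eq:errors} by Lemma \ref{lem:add} (i).
\end{proof}

\begin{theorem}\label{thm:weak}
There are constants $C$ and $R_0$, depending only on $p$, with the following property. If $(\Omega,\cF,P,T)$ is a measure preserving system, $R\ge R_0$, and $f:\Omega\to[0,R]$ is measurable, then
\[
\Big\|\sup_{N\ge\exp((\log R)^{12})}A_Nf\Big\|_{1,\infty}\le C\Big(\int f\,dP+\frac1R\Big).
\]
\end{theorem}
\begin{proof}
Let $k_0=\lceil(4/\delta)\log_2R\rceil$, so that $2^{-\delta k_0/2}\le R^{-2}$. By monotone convergence we may restrict $N$ to a finite range $\exp((\log R)^{12})\le N\le N^*$. Let $B=\max_{1\le n\le N^*}|p(n)|$ and $Z>2B$, and let $g$ be as in Proposition \ref{prop:integers}.

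The number of $n\ge1$ with $p(n)<2^{k_0^{11}}$ is $O(2^{k_0^{11}})$, which is at most $NR^{-2}$ for large $R$. If $2^j\le p(n)<2^{j+1}$ with $j\ge k_0^{11}$, then the weight of $n$ in $K_{2^j}$ is $\gtrsim2^{-j/d}$. For $n\le N$, the indices $j$ that arise satisfy $2^j\le Z$ and $\sum_j2^{j/d}\lesssim N$. Therefore
\[
\frac1N\sum_{n=1}^Ng(x-p(n))\lesssim R^{-2}+\max_{k_0^{11}\le j\le\log_2Z}K_{2^j}*g(x).
\]
Now we use Calder\'on's transference argument. Given $\omega$, take $g(x)=f(T^{-x}\omega)/R$ for $1\le x\le Z$. For $B<x\le Z-B$, the left-hand side above equals $A_Nf(T^{-x}\omega)/R$. By Proposition \ref{prop:integers}, for any $\lambda>0$,
\[
\lambda\,\#\big\{x\in(B,Z-B]:\max_NA_Nf(T^{-x}\omega)>\lambda\big\}\lesssim\sum_{x=1}^Zf(T^{-x}\omega)+\frac ZR.
\]
Integrate with respect to $P$, divide by $Z$, and let $Z\to\infty$.
\end{proof}

\section{Pointwise ergodic theorems near $L^1$}\label{sec:conv}
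In this section $(\Omega,\cF,P,T)$ is a measure preserving system. In both theorems below we cut $f$ into pieces according to its size. For each piece, the short averages vanish outside a small set, the long averages are controlled by Theorem \ref{thm:weak}, and the remaining ones are estimated in $L^1$.

For the short averages we use the following observation. Suppose that $g\ge0$ and that all nonzero values of $g$ exceed $R$. Then
\begin{equation}\label{eq:short}
P(A_Ng\ne0\text{ for some }N\le R)\le R\,P(g\ne0)\le\|g\|_1.
\end{equation}

\subsection{The critical exponent along sparse lengths}
\begin{theorem}\label{thm:sparse}
Let $\{N_k\}$ be an increasing sequence of positive integers such that $\log N_{k+1}\ge(\log N_k)^\beta$ for some $\beta>1$ and all large $k$. Let $\kappa(t)=\#\{k:N_k\le t\}$.
\begin{longlist}
\item If $f\in L\log^{(1)}\kappa(L)$, then $A_{N_k}f\to\bar f$, $P$-a.s.
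\item Suppose that $p$ is pure, that the system is aperiodic and standard, and that $0\le\alpha<1$. Then there is a nonnegative $f\in L(\log^{(1)}\kappa(L))^\alpha$ with $\limsup_kA_{N_k}f=\infty$, $P$-a.s.
\end{longlist}
\end{theorem}
\begin{proof}
The sequence satisfies \eqref{eq:growth} for large indices, so (ii) follows from Theorem \ref{thm:div}.

For (i) we may assume $f\ge0$. Choose an integer $b$ with $\beta^b\ge12$, so that $N_{k+b}\ge\exp((\log N_k)^{12})$ for large $k$. For such $k$, let
\[
f_k=f1_{\{N_{k-1}<f\le N_k\}},\qquad g_k=\sup_jA_{N_j}f_k\le N_k.
\]
The assumption on $f$ gives $\sum_k\|f_k\|_1\log k<\infty$. We claim that $\sum_kg_k<\infty$, $P$-a.s., and we consider three ranges of $j$.

By \eqref{eq:short} and the Borel--Cantelli lemma, almost surely $\max_{j<k}A_{N_j}f_k=0$ for all but finitely many $k$. The maximum over $k\le j<k+b$ has integral at most $b\|f_k\|_1$, which is summable. The supremum over $j\ge k+b$ has weak $L^1$ norm $O(\|f_k\|_1+1/N_k)$ by Theorem \ref{thm:weak}, so Lemma \ref{lem:add} (ii) applies. This proves the claim.

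For any large $k_1$, Theorem \ref{thm:Bourgain} applied to $f1_{\{f\le N_{k_1}\}}$ gives
\[
\limsup_{j\to\infty}|A_{N_j}f-\bar f|\le\sum_{k>k_1}(g_k+\bar f_k),\quad P\text{-a.s.}
\]
The right-hand side tends to $0$ almost surely as $k_1\to\infty$.
\end{proof}

\begin{rem}
For $N_k=2^{2^{2^k}}$ we have $\log^{(1)}\kappa\asymp\log^{(4)}$. The averages over the first $N_k$ squares therefore converge for all functions in $L(\log^{(4)}L)^\alpha$ exactly when $\alpha\ge1$. Among general Orlicz classes, Theorems \ref{thm:div} and \ref{thm:sparse} determine the threshold up to the factor $\log\log\kappa$.
\end{rem}

\subsection{Logarithmic means}
\begin{theorem}\label{thm:log}
If $f\in L\log^{(2)}L$, then $P$-a.s.
\begin{equation}\label{eq:strong}
\lim_{M\to\infty}\frac1{\log M}\sum_{N=1}^M\frac{|A_Nf-\bar f|}N=0
\end{equation}
and
\begin{equation}\label{eq:logmean}
\lim_{M\to\infty}\frac1{\log M}\sum_{n=1}^M\frac{f\circ T^{p(n)}}n=\bar f.
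\end{equation}
\end{theorem}
\begin{proof}
Assume $f\ge0$. Let $R_k=\exp(2^k)$, so that $\exp((\log R_k)^{12})=R_{12k}$. For large $k$, put
\[
f_k=f1_{\{R_{k-1}<f\le R_k\}},\qquad g_k=\sup_{M\ge2}\frac1{\log M}\sum_{N=1}^M\frac{A_Nf_k}N.
\]
The assumption on $f$ gives $\sum_kk\|f_k\|_1<\infty$. We have
\[
g_k\le3\max_{N\le R_{k-1}}A_Nf_k+\sum_{R_{k-1}<N<R_{12k}}\frac{A_Nf_k}{N\log N}+3\sup_{N\ge R_{12k}}A_Nf_k.
\]
By \eqref{eq:short}, the first term almost surely vanishes for all but finitely many $k$. The second has integral $O(k\|f_k\|_1)$. The third is almost surely summable by Theorem \ref{thm:weak} and Lemma \ref{lem:add} (ii). Thus $\sum_kg_k<\infty$, $P$-a.s. By Theorem \ref{thm:Bourgain}, the upper limit in \eqref{eq:strong} is at most $\sum_{k>k_1}(g_k+\bar f_k)$ for every large $k_1$. This proves \eqref{eq:strong}.

Since $A_Mf\le2A_Nf$ for $M\le N\le2M$, it follows from \eqref{eq:strong} that
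\[
A_Mf\lesssim\sum_{M<N\le2M}\frac{A_Nf}N=o(\log M),\quad P\text{-a.s.}
\]
Now \eqref{eq:logmean} is a consequence of \eqref{eq:Abel} and \eqref{eq:strong}.
\end{proof}

\section{Applications to upper probabilities and non-invariant probabilities}\label{sec:app}
We return to the setting of \cite{FHLZ}, where the polynomial ergodic theorem was obtained under weak mixing and a moment of order $r>1$.

\subsection{Invariant upper probabilities}
Our convergence theorems need neither ergodicity nor mixing.

\begin{theorem}\label{thm:upper}
Let $V$ be an invariant upper probability and let $f$ be measurable.
\begin{longlist}
\item If $\int|f|\log^{(2)}|f|\,dV<\infty$, then $\frac1{\log M}\sum_{n=1}^M\frac1nf\circ T^{p(n)}$ converges $V$-a.s.
\item If $\{N_k\}$ and $\kappa$ are as in Theorem \ref{thm:sparse} and $\int|f|\log^{(1)}\kappa(|f|)\,dV<\infty$, then $A_{N_k}f$ converges $V$-a.s.
\end{longlist}
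\end{theorem}
\begin{proof}
For $Q\in\core(V)$ and $g\ge0$ we have $\int g\,dQ\le\int g\,dV$. By Theorems \ref{thm:log} and \ref{thm:sparse}, the set of divergence is null for every invariant $Q\in\core(V)$. Apply Lemma \ref{lem:skeleton} (i).
\end{proof}

For weakly mixing upper probabilities the limit is identified, and the counterexample persists.

\begin{theorem}\label{thm:wm}
Let $V$ be a weakly mixing upper probability on a standard measurable space, and suppose that its invariant skeleton $Q$ has no atoms. Take all Orlicz classes with respect to $Q$.
\begin{longlist}
\item For every $p$ and every $f\in L\log^{(2)}L$,
\[
\lim_{M\to\infty}\frac1{\log M}\sum_{n=1}^M\frac{f\circ T^{p(n)}}n=\int f\,dQ,\quad V\text{-a.s.}
\]
\item If $p$ is pure and $0\le\alpha<1$, then for some $f\in L(\log^{(3)}L)^\alpha$ both these means and the averages $A_Nf$ are unbounded, $V$-a.s.
\item Let $p$ be pure, let $\alpha\ge0$, and let $\{N_k\}$ and $\kappa$ be as in Theorem \ref{thm:sparse}. Then $A_{N_k}f\to\int f\,dQ$, $V$-a.s., for every $f\in L(\log^{(1)}\kappa(L))^\alpha$ if and only if $\alpha\ge1$.
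\end{longlist}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:skeleton} (ii), $Q$ is weakly mixing and has the same null sets as $V$. Being ergodic and without atoms, it is aperiodic. Apply Theorem \ref{thm:log}, Corollary \ref{cor:div} and Theorem \ref{thm:sparse} to $Q$.
\end{proof}

\subsection{Non-invariant probabilities}
Let $P$ be a probability, not necessarily invariant, such that the limit
\[
Q(A)=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}P(T^{-i}A)
\]
exists for every $A\in\cF$. These are the asymptotically mean stationary probabilities of Gray and Kieffer \cite{GK}. By the Vitali--Hahn--Saks theorem, $Q$ is an invariant probability.

\begin{cor}\label{cor:non}
The conclusions of Theorems \ref{thm:div}, \ref{thm:sparse} and \ref{thm:log} and of Corollary \ref{cor:div} hold $P$-a.s., provided that their hypotheses, the Orlicz classes and the limit $\bar f$ are understood with respect to $(\Omega,\cF,Q,T)$.
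\end{cor}
\begin{proof}
It suffices to recall why $P\ll Q$ (see \cite{GK} or \cite[Remark 4.5]{FHLZ}). If $Q(A)=0$, then $\bigcup_{i\in\Z}T^iA$ is an invariant $Q$-null set. Since $P$ and $Q$ agree on invariant sets, $P(A)=0$.
\end{proof}

\end{document}
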